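\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,enumerate,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand\CA{{\mathscr A}}
\newcommand\CO{{\mathcal O}}
\newcommand\FD{\mathfrak D}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBF{{\mathbb F}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf 1}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\pdeg}{pdeg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hilb}{Hilb}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
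\newtheorem{example}[equation]{Example}

\begin{document}

\title[Logarithmic vector fields in positive characteristic]
{Freeness and the Hodge filtration of logarithmic vector fields for well-generated reflection groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be an irreducible well-generated complex reflection group with order multiplicity $\omega$, realized over a field whose characteristic $p$ does not divide $|W|$.
For every $W$-invariant integer valued function $m$, we decide whether the module of logarithmic vector fields with multiplicity $m\omega+1$ is free, and we compute its exponents whenever it is.
Both come from a recursion in base~$p$.
We also find the exact range in which the bases underlying the Hodge filtration of Abe, R\"ohrle, Stump and Yoshinaga survive reduction modulo~$p$.
\end{abstract}

\maketitle

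\section{Introduction}

Let $\CA$ be the reflection arrangement of an irreducible well-generated complex reflection group $W$ with Coxeter number $h$ and coexponents $e_1^*,\dots,e_\ell^*$, and let $\omega(H)$ be the order of the pointwise stabilizer of $H\in\CA$.
Abe, R\"ohrle, Stump and Yoshinaga prove in~\cite[Sec.~4]{ARSY} that the module $\FD(\CA,m\omega+1)$ of logarithmic vector fields is free with exponents $mh+e_j^*$ for every $m\in\BBZ$.
Their bases are invariant, and together they split a Hodge filtration of $\FD(\CA,-\infty)^W$.
This extends the real case due to Abe and Terao~\cite{AT} and the case $m\ge0$ due to Hoge, Mano, R\"ohrle and Stump~\cite{HMRS}.
For non-constant invariant $m$, freeness is proved in~\cite{ATW12} for real groups and in~\cite{AEFY} for $m\geq 0$.

These results need characteristic zero.
A fixed free rational multi-arrangement stays free modulo all but finitely many primes~\cite{Tor}.
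The explicit results at the remaining primes that we know of in the literature mostly concern rank two.
Han~\cite{Han} and Tsujie and Uchiumi~\cite{TU} treat three lines, and Wang~\cite{Wan22,Wan26} treats the closely related quasi-invariants of $S_3$ and of dihedral groups.
For symmetric groups of any rank, Ren and Xu~\cite{RX} use the Frobenius map to produce quasi-invariants of unexpectedly low degree.

We settle the question of freeness for all well-generated $W$, all primes $p\nmid|W|$ and all invariant $m:\CA\to\BBZ$, with no assumption on the exponents.
Three elementary rules attach to these data integers $c_1,\dots,c_\ell$.
Applied to the parabolic subgroups of rank two, they give integers $c_1^Z,c_2^Z$ for each flat $Z$ of codimension two.
Our main result, Theorem~\ref{thm:main}, states that
\[
  \FD(\CA,m\omega+1)\text{ is free}
  \quad\Longleftrightarrow\quad
  \sum_{i<j}c_ic_j=\sum_Z c_1^Zc_2^Z ,
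\]
and that the $c_j$ are then its exponents.
Theorem~\ref{thm:hodge} extends the four parts of the main theorem of~\cite{ARSY} to characteristic $p$.
It shows that the suitably normalized basis of level $m$ survives exactly when $p$ does not divide an explicit product $\tau(m)$.
For constant $m$, Theorem~\ref{thm:closed} lists all free cases in closed form when $W$ is real of rank at least three or primitive of rank at least four.

\medskip

Section~\ref{sec:prelim} sets up reflection groups, logarithmic vector fields and the flat connection over a general field.
In Section~\ref{sec:criterion} we define the integers $c_j$ by restricting to a generic integral curve of the primitive vector field, and we prove a numerical version of Saito's criterion.
The three theorems are stated and proved in Section~\ref{sec:main}.

\medskip

We close the introduction by comparing positive characteristic with characteristic zero.

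\begin{enumerate}
\item In characteristic $p$, the primitive vector field $D$ satisfies $\nabla_D^p=0$, so the bases cannot all be obtained by iterating $\nabla_D$.
The substitute is Proposition~\ref{prop:key}, which uses all the coordinate vector fields of $V/W$ at once.
\item Freeness can fail, and it can hold with new exponents even when $p$ does not divide the multiplicity. See Example~\ref{ex:two}.
\item The Frobenius map replaces the reflection representation by a Galois conjugate, so we work with all conjugates throughout.
\item We do not treat primes dividing $|W|$.
Outside the setting of Theorem~\ref{thm:closed}, our answer is the finite computation in Theorem~\ref{thm:main} and not a closed formula.
\end{enumerate}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Reflection groups in coprime characteristic}
\label{sec:groups}

Let $W$ be an irreducible well-generated complex reflection group of rank $\ell\ge2$ with arrangement $\CA$.
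For a flat $Y$, let $W_Y$ be its pointwise stabilizer.
The irreducible factors of $W_Y$ are again well-generated~\cite[Sec.~2]{Bes}.
Put $\omega(H)=e_H=|W_H|$ and $h=\frac1\ell\sum_He_H$.
The degrees of $W$ satisfy $2\le d_1\le\dots\le d_{\ell-1}<d_\ell=h$, and the discriminant is monic of degree $\ell$ in the basic invariant of degree $h$; see~\cite[Sec.~2]{Bes} and~\cite[Sec.~2]{ARSY}.
Hence a non-zero vector at which the other basic invariants vanish is regular.
It is an eigenvector of some $w\in W$ for a primitive $h$-th root of unity $\zeta$.
The eigenvalues of $w$ are the $\zeta^{1-d_i}$ by~\cite[Thm.~4.2]{Spr}, so $\zeta$ is a simple eigenvalue and $1$ is not an eigenvalue.

Let $\BBF$ be a perfect field of characteristic $p\ge0$, with $p\nmid|W|$, that contains the $|W|$-th roots of unity.
As freeness and exponents are insensitive to field extensions, only the condition on $p$ is a restriction.
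For $p>0$, let $\CO$ be the ring of Witt vectors of $\BBF$.
We realize the complex representations of $W$ over $\BBF$ if $p=0$.
If $p>0$, we realize them over $\CO$ and reduce modulo $p$.
Reduction preserves irreducibility and commutes with taking invariants under any subgroup~\cite[Sec.~15.5]{Ser}.
We obtain a reflection representation $V$ over $\BBF$ whose arrangement, still denoted by $\CA$, has the same intersection lattice and the same groups $W_Y$.

Let $S$ be the ring of polynomial functions on $V$, let $H=\ker\alpha_H$, and let $Q=\prod_H\alpha_H$.
By~\cite[Ch.~V, \S5]{Bou}, $S$ is free over the polynomial ring $R=S^W=\BBF[t_1,\dots,t_\ell]$.
Here $\deg t_i=d_i$, and the $t_i$ lift to basic invariants over $\CO$.
We set
\[
  t=t_\ell,\qquad D=\partial_t,\qquad T=\BBF[t_1,\dots,t_{\ell-1}],\qquad L=\BBF(t_1,\dots,t_{\ell-1}).
\]

Let $v\in V$ span the $\zeta$-eigenspace of $w$.
This vector is regular also when $p>0$.
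Indeed, its stabilizer is normalized by $w$, so the sublattice fixed by the stabilizer is a $w$-stable direct summand whose reduction contains $v$.
That summand contains the $\zeta$-eigenline over $\CO$, and therefore the stabilizer is trivial.
Since $t_i(v)=0$ for $i<\ell$, the discriminant $\Delta=\prod_H\alpha_H^{e_H}$ is still monic of degree $\ell$ in $t$, up to a scalar.

For an orbit $O\subseteq\CA$, the invariant $\Delta_O=\prod_{H\in O}\alpha_H^{e_H}$ generates the prime ideal $R\cap\alpha_HS$ for each $H\in O$.
We scale the $\alpha_H$ so that every $\Delta_O$ is monic in $t$.
Its degree in $t$ is
\[
  \ell_O=|O|\,e_O/h,
\]
where a subscript $O$ denotes the value of an invariant function on $O$.
As $|O|e_O$ divides $|W|$, the integers $h$, $e_O$ and $\ell_O$ are non-zero in $\BBF$.
We write $1_O$ for the indicator function of $O$, and $L_O$ for the field $L[t]/(\Delta_O)$.

\subsection{Multi-arrangements and conjugate representations}

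A \emph{conjugate} of $V$ is a representation $U$ over $\BBF$ obtained as above from a Galois conjugate of the complex reflection representation.
The dual of a conjugate is a conjugate.
For $H\in\CA$ we have $U=U^{W_H}\oplus U_H$, where $W_H$ acts on the line $U_H$ by $\det_V^{a_H}$ with $0<a_H<e_H$.
This defines an invariant function $a=a(U)$ on $\CA$, with $a(V)=1$ and $a(U^*)=\omega-a(U)$.

For a rational map $\theta:V\to U$, let $\theta'_H$ and $\theta_H$ be its components in $U^{W_H}$ and in $U_H$.
We denote the order of vanishing along $H$ by $\ord_H$, and the degree of a homogeneous $\theta$ by $\pdeg\theta$.

\begin{definition}
For $\nu:\CA\to\BBZ$, set $|\nu|=\sum_H\nu(H)$ and
\[
  \FD_U(\CA,\nu)=\big\{\theta\in S[Q^{-1}]\otimes U \mid \ord_H\theta'_H\ge0,\ \ord_H\theta_H\ge\nu(H)\text{ for all }H\in\CA\big\}.
\]
The union of these modules is $\FD_U(\CA,-\infty)$.
We omit the subscript when $U=V$.
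\end{definition}

For $U=V$ and $\BBF=\BBC$ these are the modules of~\cite{ARSY}.
The graded $S$-module $\FD_U(\CA,\nu)$ is reflexive, and at a general point of $H$ it is generated by $U^{W_H}$ and $\alpha_H^{\nu(H)}U_H$.
Two facts follow by localizing at the primes of height one.
The dual module is $\FD_{U^*}(\CA,-\nu)$.
Moreover, \emph{Saito's criterion} holds: the determinant of $\ell$ elements lies in $S\cdot\prod\alpha_H^{\nu(H)}$, and it generates this module exactly when they form a basis.
In particular, $\ell$ independent homogeneous elements with degree sum at most $|\nu|$ form a basis.

From now on $m:\CA\to\BBZ$ is $W$-invariant, and
\[
  \nu=m\omega+a,\qquad M(m)=M_U(m)=\FD_U(\CA,\nu)^W .
\]
For invariant $\theta$, the orders of $\theta'_H$ and $\theta_H$ are congruent to $0$ and to $a_H$ modulo $e_H$, when they are finite.

\begin{lemma}
\label{lem:descent}
We have $S\otimes_RM_U(m)=\FD_U(\CA,\nu)$.
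The $R$-module $M_U(m)$ is reflexive with dual $M_{U^*}(-1-m)$.
\end{lemma}

\begin{proof}
Being an $R$-direct summand of $\FD_U(\CA,\nu)$, the module $M(m)$ is reflexive, and so is $S\otimes_RM(m)$.
It suffices to compare the two sides outside codimension two, that is, at points $x$ whose stabilizer $W_x$ is trivial or equal to some $W_H$.
The completion of $M(m)$ at the image of $x$ consists of the $W_x$-invariants in the completion of $\FD_U(\CA,\nu)$ at $x$.
The latter has a $W_x$-invariant basis, because $\nu\equiv a$ modulo $\omega$.
This proves the first assertion.
The dual is found by taking invariants in $\FD_{U^*}(\CA,-\nu)$.
\end{proof}

Thus $\FD_U(\CA,\nu)$ is free over $S$ if and only if $M(m)$ is free over $R$.
The module $M(0)=(S\otimes U)^W$ is free.
Let $b_1\le\dots\le b_\ell$, or $b_j(U)$, be the degrees of a homogeneous basis.
They do not depend on $p$, and $b_j(V)=e_j^*$.
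Saito's criterion gives $\sum_j b_j=\sum_Ha_H$, that is,
\begin{equation}
\label{eq:sumb}
  \sum_j b_j/h=\sum_O\ell_O\,a_O/e_O .
\end{equation}

\begin{lemma}
\label{lem:start}
We have $0<b_j<h$ and $b_j(U^*)=h-b_{\ell+1-j}(U)$, and the eigenvalues of $w$ on $U$ are the $\zeta^{b_j}$.
The module $M(-1)$ has a homogeneous basis $\eps=(\eps_1,\dots,\eps_\ell)^{\mathrm{tr}}$ with $\pdeg\eps_j=b_j-h$.
For any such basis, $M(0)$ has a homogeneous basis $\eta=(t\one+G)\eps$ with $G\in T^{\ell\times\ell}$.
\end{lemma}

\begin{proof}
Evaluating a homogeneous basis of $M(0)$ at $v$ gives a basis of $U$ on which $w$ acts by the $\zeta^{b_j}$.
As $1$ is not an eigenvalue, $b_j>0$.
Comparing with $U^*$, we can pair the $b_j(U)$ with the $b_j(U^*)$ so that each sum is a positive multiple of $h$.
These $\ell$ sums add up to $\sum e_H=\ell h$, so each equals $h$.
Now $M_U(-1)$ is dual to $M_{U^*}(0)$, which gives $\eps$.

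The matrix expressing a homogeneous basis of $M(0)$ through $\eps$ has entries of degree less than $2h$.
It thus has the form $tG_1+G_0$ with $G_0,G_1$ over $T$.
Its determinant is a non-zero scalar multiple of $\Delta$.
So $G_1$ is invertible over $T$, and we multiply by $G_1^{-1}$.
\end{proof}

We fix such a basis $\eps$.
The forms $dt_i$ are a basis of $M_{V^*}(0)$ by Saito's criterion.
Hence $M_V(-1)=\Der_R$, and for $U=V$ we take $\eps_j=\partial_{t_{\ell+1-j}}$.

Suppose that $p>0$ and that $q$ is a power of $p$.
Raising matrix entries to the $q$-th power permutes the conjugates of $V$.
We write $U_q$ for the conjugate that is sent to $U$.
By Lemma~\ref{lem:start}, its numerical data are determined by the congruences
\begin{equation}
\label{eq:twist}
  q\,a(U_q)\equiv a(U) \pmod\omega,\qquad \{q\,b_j(U_q)\}_j\equiv\{b_j(U)\}_j\pmod h,
\end{equation}
the second being a congruence of multisets.

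\subsection{The flat connection along the discriminant}

Set $N(m)=L\otimes_TM(m)$.
This is a free $L[t]$-module of rank $\ell$.
For each orbit $O$, fix $H\in O$ and an element $\theta^0\in M(0)$ with $\ord_H\theta^0_H=a_H$.
For $\theta\in N(m)$ put
\[
  \lambda_m^O(\theta)=\frac{\theta_H}{\Delta^{m_O}\,\theta^0_H}\bigg|_H .
\]
This function on $H$ is invariant under the setwise stabilizer of $H$, so it lies in the quotient field $L_O$ of $R/(\Delta_O)$.
The map $\lambda_m^O$ is $L[t]$-linear, and it is non-zero by Lemma~\ref{lem:descent}.
We obtain an exact sequence
\begin{equation}
\label{eq:exact}
  0\longrightarrow N(m+1_O)\longrightarrow N(m)\xrightarrow{\ \lambda^O_m\ }L_O\longrightarrow0 .
\end{equation}
For a rational vector field $\delta$, let $\nabla_\delta\theta$ be the result of applying $\delta$ to the coordinates of $\theta$ in a basis of $U$.

\begin{lemma}
\label{lem:connection}
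If $\delta\in\Der_R$, then $\nabla_\delta M(m)\subseteq M(m-1)$.
If $\delta\in L\otimes_T\Der_R$ and $\theta\in N(m)$, then $\nabla_\delta\theta\in N(m-1)$ and
\begin{equation}
\label{eq:leading}
  \lambda^O_{m-1}(\nabla_\delta\theta)=(m_O+a_O/e_O)\,\delta(\Delta)\,\lambda_m^O(\theta).
\end{equation}
Moreover, $\delta\mapsto\delta(\Delta)$ is a bijection from $\bigoplus_iL\,\partial_{t_i}$ onto $L[t]/(\Delta)=\prod_OL_O$.
\end{lemma}

\begin{proof}
Fix $H$, write $e=e_H$, and take coordinates $x_1=\alpha_H,x_2,\dots,x_\ell$ with $x_2,\dots,x_\ell$ fixed by $W_H$.
Since $\Der_R=M_V(-1)$, we have $\ord_H\delta(x_1)\ge1-e$, and $\ord_H\delta(x_i)\ge0$ for $i\ge2$.
A $W_H$-invariant rational function $f$ is a function of $x_1^e,x_2,\dots,x_\ell$.
So if $f$ is regular along $H$, then $\delta(f)$ is as well.
This applies to the coordinates of $\theta'_H$, to $\theta_H/x_1^{\nu(H)}$ and to $\Delta/x_1^e$.
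It follows that $\nabla_\delta\theta'_H$ and $\delta(\Delta)/\Delta-e\,\delta(x_1)/x_1$ are regular along $H$, and that
\[
  \ord_H\Big(\nabla_\delta\theta_H-\frac{\nu(H)}{e}\,\frac{\delta(\Delta)}{\Delta}\,\theta_H\Big)\ge\nu(H).
\]
This proves both inclusions and~\eqref{eq:leading}.

If $\Delta$ divides $\delta(\Delta)$, the same computation gives $\ord_H\delta(\alpha_H)\ge1$ for all $H$, so that $\delta\in L\otimes_TM_V(0)$.
By Lemma~\ref{lem:start}, this module meets $\bigoplus_iL\,\partial_{t_i}$ trivially.
The last map is therefore injective, and both sides have dimension $\ell$.
\end{proof}

\section{Virtual exponents and a numerical version of Saito's criterion}
\label{sec:criterion}

In this section $p\ge0$, the representation $U$ is any conjugate of $V$, and $\nu=m\omega+a$.

\subsection{Virtual exponents}

The \emph{weight} of $\theta=\sum f_j\eps_j$, with $f_j\in L(t)$, is
\[
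  \wt\theta=\max_j\,(h\deg_tf_j+b_j-h).
\]
Expanding at $t=\infty$ writes $\theta$ as a series in the \emph{monomials} $t^i\eps_j$, $i\in\BBZ$, with coefficients in $L$.
The weight of a monomial equals its degree.
The terms of largest weight make up the \emph{leading form} of $\theta$.
Each $M(m)$ lies in some $\Delta^{-n}M(-1)$ and $\Delta$ is monic, so the elements of $M(m)$ have expansions with coefficients in $T$.
Therefore
\begin{equation}
\label{eq:wtdeg}
  \wt\theta\le\pdeg\theta\qquad\text{for homogeneous }\theta\in M(m).
\end{equation}

The next lemma is a weighted form of the classical splitting of vector bundles on the projective line.

\begin{lemma}
\label{lem:virtual}
Any $\ell$ elements of $N(m)$ that are independent over $L[t]$ have total weight at least $|\nu|$, and this bound is attained.
If $\theta_1,\dots,\theta_\ell$ attain it, then they form a basis, their weights are congruent modulo $h$ to $b_1,\dots,b_\ell$ in some order, and
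\[
  \wt\Big(\sum f_j\theta_j\Big)=\max_j\,(h\deg_tf_j+\wt\theta_j)\qquad\text{for all }f_j\in L[t].
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:exact}, the determinant of a basis of $N(m)$ with respect to $\eps$ is $\prod\Delta_O^{m_O+1}$, up to a factor in $L^\times$.
Independent elements with determinant $f$ thus satisfy
\[
  \sum\wt\theta_j\ \ge\ h\deg_tf+\sum(b_j-h)\ \ge\ |\nu| .
\]
The first inequality is an equality exactly when the leading forms are independent over $L[t,t^{-1}]$.
The second is an equality exactly when the $\theta_j$ form a basis.

Choose a basis of least total weight.
A homogeneous relation among its leading forms would let us lower the weight of a heaviest element involved, by adding $L[t]$-multiples of the others.
So there is no such relation, and the bound is attained.
The other assertions follow from the independence of the leading forms.
\end{proof}

\begin{definition}
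The weights $c_1\le\dots\le c_\ell$ of a basis as in Lemma~\ref{lem:virtual} are the \emph{virtual exponents}.
We also write $c_j(m)$ or $c_j(U,\nu)$, and we let $C(m)$ be the multiset $\{c_j+ih\mid 1\le j\le\ell,\ i\ge0\}$.
\end{definition}

Let $N(m)_{\le g}$ be the space of elements of weight at most $g$.
Its dimension $f_m(g)$ over $L$ is the number of elements of $C(m)$ that are at most $g$.
So the $c_j$ are well defined, and they determine and are determined by $C(m)$.
Also, $c_j$ is the least $g$ for which $N(m)_{\le g}$ generates a module of rank at least $j$.
For $m\le m'$ we thus have $C(m')\subseteq C(m)$ and $c_j(m)\le c_j(m')$.
If $M(m)$ is free, then its exponents are the $c_j$, by~\eqref{eq:wtdeg} and Lemma~\ref{lem:virtual}.

For constant $m$, we call the virtual exponents \emph{classical} if $c_j=mh+b_j$ for all $j$.
In general they are, up to order, of the form $mh+b_j+k_jh$ with $\sum k_j=0$.
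Since $0<b_j<h$, non-classical virtual exponents satisfy
\begin{equation}
\label{eq:nonclassical}
  c_1<mh,\qquad c_\ell>(m+1)h,\qquad \sum c_j^2>\sum(mh+b_j)^2 .
\end{equation}
For the last inequality, note that the difference of the two sides is $\sum k_jh\,(2b_j-h+k_jh)$.

\subsection{A numerical version of Saito's criterion}

For a flat $Y$, let $\FD_Y$ be defined like $\FD_U(\CA,\nu)$, using only the hyperplanes that contain $Y$.
Let $U_Y$ be the $W_Y$-stable complement of $U^{W_Y}$.
Then $\FD_Y$ is the direct sum of $S\otimes U^{W_Y}$ and the extension to $S$ of $\FD_{U_Y}(\CA(W_Y),\nu)$.
Localizing at $Y$ shows that freeness passes from $W$ to $W_Y$.

The letter $Z$ always ranges over the flats of codimension two.
The module $\FD_{U_Z}(\CA(W_Z),\nu)$ is reflexive over a polynomial ring in two variables, hence free.
Let $c_1^Z\le c_2^Z$ be its exponents.
If $W_Z$ is reducible, these are the values of $\nu$ on the two hyperplanes through $Z$.
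Otherwise they are the virtual exponents for $W_Z$.

\begin{theorem}
\label{thm:criterion}
We have $\sum_{i<j}c_ic_j\le\sum_Zc_1^Zc_2^Z$, with equality if and only if $\FD_U(\CA,\nu)$ is free.
\end{theorem}

This is modelled on the comparison between the second Chern class and the splitting type of a vector bundle in~\cite{EF}, and on Yoshinaga's criterion~\cite{Yos}.
The proof uses a version of the local-global formula of~\cite{ATW07}.
For a finitely generated graded $S$-module $E$, put $K_E(s)=(1-s)^\ell\Hilb(E;s)$, and let $\sigma(E)$ be the value of $(s\frac{d}{ds})^2K_E$ at $s=1$.

\begin{lemma}
\label{lem:localglobal}
We have $\sigma\big(\FD_U(\CA,\nu)\big)=|\nu|^2-2\sum_Zc_1^Zc_2^Z$.
\end{lemma}

\begin{proof}
The function $\sigma$ is additive, and it vanishes on modules supported in codimension at least three.
On a free module it is the sum of the squares of the degrees of a basis.

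Fix $n\ge\max_H|\nu(H)|$.
Set $E=S\otimes U$ and $E_Y=\big(\prod_{H\supseteq Y}\alpha_H\big)^n\FD_Y\subseteq E$, so that $E_Y=\bigcap_{H\supseteq Y}E_H$.
Let $X_Y$ be the cokernel of the injection $E/E_Y\to\bigoplus_{H\supseteq Y}E/E_H$.
The natural map $X_{\{0\}}\to\bigoplus_ZX_Z$ is bijective at every prime of height at most two.
As $\sigma(E)=0$, this gives
\[
  \sigma(E_{\{0\}})-\sum_H\sigma(E_H)=\sum_Z\Big(\sigma(E_Z)-\sum_{H\supseteq Z}\sigma(E_H)\Big).
\]
Each $E_Y$ is a degree shift of $\FD_Y$.
So both sides are polynomials in $n$, and we may put $n=0$.
It remains to insert $\sigma(\FD_H)=\nu(H)^2$ and $\sigma(\FD_Z)=\big(\sum_{H\supseteq Z}\nu(H)\big)^2-2c_1^Zc_2^Z$, and to use that two distinct hyperplanes contain exactly one $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Write $M=M(m)$.
For each $g$, the leading forms of weight $g$ of elements of $N(m)$, together with $0$, form an $L$-vector space.
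Its dimension is the multiplicity of $g$ in $C(m)$.
Choose a set of monomials of weight $g$ onto whose span this space projects bijectively, and let $P$ be the free graded $T$-module on all the chosen monomials.
Discarding the other monomials from the expansion defines a graded $T$-linear map $\pi:M\to P$.
It preserves weights, so it is injective.

For a suitable $n$, the elements $t^i\Delta^n\eps_j$ with $i\ge0$ lie in $M$.
Their leading forms include all monomials of weight greater than some $g_0$.
Hence the cokernel $X$ of $\pi$ is also the cokernel of $M_{\le g_0}\to P_{\le g_0}$.
These two $T$-modules have the same finite rank, and the second is free.
For large $n$, the first is a submodule of the finite free $T$-module $(\Delta^{-n}M(-1))_{\le g_0}$.
The quotient is torsion-free, because no non-zero element of $T$ vanishes on a hyperplane of $\CA$.
So $M_{\le g_0}$ is reflexive.
Consequently, either $X=0$ or $\dim X=\dim T-1=\ell-2$.

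By Lemma~\ref{lem:descent},
\[
  \sum_js^{c_j}-K_{\FD_U(\CA,\nu)}(s)=\Hilb(X;s)\prod_{i=1}^\ell(1-s^{d_i})=\chi\,(1-s)^2+O\big((1-s)^3\big),
\]
where $\chi\ge0$, and $\chi=0$ only if $X=0$.
Lemma~\ref{lem:localglobal} and $\sum c_j=|\nu|$ yield
\[
  \chi=\sum_Zc_1^Zc_2^Z-\sum_{i<j}c_ic_j .
\]
If $M$ is free, then its exponents are the $c_j$, and $\chi=0$.
Conversely, let $\chi=0$, so that $\pi$ is bijective.
The preimages of the chosen monomials are homogeneous, and those of degree at most $g$ span $N(m)_{\le g}$.
Among them we can successively pick independent elements $\theta_1,\dots,\theta_\ell$ with $\pdeg\theta_j\le c_j$.
They form a basis by Saito's criterion.
\end{proof}

\section{Freeness and the Hodge filtration in positive characteristic}
\label{sec:main}

We keep the notation $\nu=m\omega+a$ for a conjugate $U$ of $V$.
The modules $\FD(\CA,m\omega+1)$ are the case $U=V$, in which $a=1$ and $b_j=e_j^*$.

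\begin{theorem}
\label{thm:main}
Let $p$ be a prime not dividing $|W|$, and let $m:\CA\to\BBZ$ be $W$-invariant.
The virtual exponents are computed in finitely many steps by the following rules.
\begin{enumerate}
\item[\textup{(R1)}] If $m$ takes values in $\{-1,0\}$, then $C(m)$ arises from $\{b_j+ih\mid 1\le j\le \ell,\ i\ge-1\}$ by deleting the $\sum_O(m_O+1)\ell_O$ smallest elements.
\item[\textup{(R2)}] If $p$ divides all values of $\nu$, then $c_j(U,\nu)=p\,c_j(U_p,\nu/p)$.
\item[\textup{(R3)}] If $p\nmid\nu_O$, choose $0<r<p$ with $p\mid\nu_O-re_O$, and put $m^-=m-r1_O$ and $m^+=m^-+p1_O$.
Then $C(m)$ arises from $C(m^-)$ by deleting the $r\ell_O$ smallest elements of $C(m^-)\setminus C(m^+)$.
\end{enumerate}
The $S$-module $\FD_U(\CA,\nu)$ is free if and only if the $R$-module $\FD_U(\CA,\nu)^W$ is free, and this happens if and only if
\begin{equation}
\label{eq:identity}
  \sum_{i<j}c_ic_j=\sum_Zc_1^Zc_2^Z .
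\end{equation}
In that case the two modules have a common homogeneous basis of degrees $c_1,\dots,c_\ell$.
\end{theorem}

The proof is given in Section~\ref{sec:rules}.
By~\eqref{eq:twist}, the only input is the list of coexponents, orbit sizes and orders $e_H$, for $W$ and for its parabolic subgroups of rank two.

\medskip

We next turn to the Hodge filtration, so $m\in\BBZ$ is now constant.
We write $O(t^n)$ for an element $\sum f_j\eps_j$ with $\deg_tf_j\le n$ for all $j$.
Equivalently, this is an element of weight less than $nh$.
A \emph{flat system of level $m$} is a column $\Xi^{(m)}$ of homogeneous elements
\[
  \xi_j^{(m)}=t^{m+1}\eps_j+O(t^m)\ \in M(m),\qquad 1\le j\le\ell .
\]
For $U=V$ and $m=0$ this is the system of flat derivations used in~\cite{ARSY}.
Define non-zero rational numbers
\[
  \rho(i)=\frac{\prod_j\,(i+b_j/h)}{\prod_O\,(i+a_O/e_O)^{\ell_O}},
  \qquad
  \tau(m)=\begin{cases}\prod_{i=0}^{m}\rho(i)^{m-i}&\text{if }m\ge0,\\[3pt]
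  \prod_{i=m}^{-1}\rho(i)^{i-m}&\text{if }m<0.\end{cases}
\]
We call $m$ \emph{admissible} for $U$ if $p=0$ or if the $p$-adic valuation $v_p(\tau(m))$ is zero.
We write $\underline n$ for the largest admissible integer not exceeding $n$.

\begin{theorem}
\label{thm:hodge}
Let $p\ge0$ with $p\nmid|W|$.
For $m\in\BBZ$ the following are equivalent:
\begin{enumerate}[(a)]
\item $m$ is admissible;
\item $\FD_U(\CA,\nu)$ is free with exponents $mh+b_1,\dots,mh+b_\ell$;
\item there is a flat system $\Xi^{(m)}$ of level $m$.
\end{enumerate}
The flat system is then unique, and for $p>0$ it is the reduction of the flat system in characteristic zero.
Furthermore, for admissible $m$:
\begin{enumerate}[(1)]
\item $\Xi^{(m)}$ is an $S$-basis of $\FD_U(\CA,\nu)$;
\item $\Xi^{(m)}$ is an $R$-basis of $\FD_U(\CA,\nu)^W$;
\item $\bigcup_{n\ge m}t^{\,n-\underline n}\,\Xi^{(\underline n)}$ is a $T$-basis of $\FD_U(\CA,\nu)^W$;
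\item $\FD_U(\CA,-\infty)^W$ is free over $T$, and if $p=0$ or $p>h$, then $\bigcup_{n\in\BBZ}t^{\,n-\underline n}\,\Xi^{(\underline n)}$ is a $T$-basis.
\end{enumerate}
Finally, there is $B\in T^{\ell\times\ell}$ with $\det(B+m\one)=\prod_j(m+b_j/h)$ for all $m$, such that
\begin{equation}
\label{eq:shift}
  \nabla_D\,\Xi^{(m)}=(B+m\one)\,\Xi^{(m-1)}
\end{equation}
whenever $m$ and $m-1$ are admissible.
\end{theorem}

\begin{remark}
For $p=0$, every $m$ is admissible and $B+m\one$ is invertible.
Hence $\Xi^{(-k)}$ spans the same $T$-module as $\nabla_D^k\,\Xi^{(0)}$.
For $U=V$, parts (1)--(4) then become the four parts of the main theorem of~\cite[Sec.~4]{ARSY}.
Our proof does not use that theorem.
\end{remark}

Admissibility is a condition on the base $p$ digits of $m$.
For $q=p,p^2,\dots$, let $\beta_j(q)$ and $\gamma_O(q)$ be the representatives in $\{0,\dots,q-1\}$ of $-b_j/h$ and $-a_O/e_O$ modulo $q$.
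With $x_+=\max(x,0)$, set
\[
  \psi_q(r)=\sum_j\big(r-\beta_j(q)\big)_+-\sum_O\ell_O\big(r-\gamma_O(q)\big)_+ .
\]

\begin{proposition}
\label{prop:digits}
Let $p>0$.
Then $v_p(\tau(m))=\sum_q\psi_q(m\bmod q)$ for all $m\in\BBZ$.
If $\omega$ is constant, then $m$ is admissible if and only if no $q$ satisfies
\[
  \min_j\beta_j(q)<(m\bmod q)<\max_j\beta_j(q).
\]
If $p>h$, then $-1-p^i$ is admissible for every $i\ge0$.
\end{proposition}

Theorem~\ref{thm:hodge} and Proposition~\ref{prop:digits} are proved in Section~\ref{sec:flat}.
For many groups, admissibility and the Frobenius map account for all free cases.
We show this in Section~\ref{sec:closed}.

\begin{theorem}
\label{thm:closed}
Let $W$ be real of rank at least three, or $G_{25}$, or well-generated and primitive of rank at least four.
In these cases $\omega$ is a constant $e$.
Let $p\nmid|W|$ be a prime and let $m\in\BBZ$.
Let $q\ge1$ be the largest power of $p$ dividing $me+1$, and write $me+1=q\,\big(m'e+a(U)\big)$ with $U=V_q$.
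Then $\FD(\CA,me+1)$ is free if and only if $m'$ is admissible for $U$.
Its exponents are then the $q\,\big(m'h+b_j(U)\big)$.
\end{theorem}

\begin{example}
\label{ex:two}
(i) Let $W$ be of type $A_3$, with $p=7$ and $m=2$.
By (R1) and (R2), the virtual exponents are $(-21,-14,-7)$ for $m^-=-4$ and $(7,14,21)$ for $m^+=3$.
Rule (R3) gives $(7,10,13)$ for $m=2$.
For $A_2$ we find $(7,8)$ in the same way.
The two sides of~\eqref{eq:identity} are $291$ and $4\cdot56+3\cdot25=299$.
So $\FD(\CA,5)$ is not free.

(ii) Let $W=G(3,3,3)$, with $p=13$ and $m=7$.
Here $h=6$, the coexponents are $1,4,4$, and all twelve flats $Z$ have type $A_2$.
The rules give $(31,52,52)$ for $W$ and $(19,26)$ for $A_2$.
Both sides of~\eqref{eq:identity} equal $5928$.
So $\FD(\CA,15)$ is free with exponents $(31,52,52)$, whereas its exponents over $\BBC$ are $(43,46,46)$.
Since $13\nmid15$, Theorem~\ref{thm:closed} does not extend to all well-generated groups.
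\end{example}

\subsection{Computation of the virtual exponents}
\label{sec:rules}

Fix an orbit $O$ and an integer $g$, and set $k(m)=f_m(g)-f_{m+1_O}(g)$.
By~\eqref{eq:exact}, this is the dimension of $\lambda_m^O(N(m)_{\le g})$, so $0\le k(m)\le\ell_O$.
In the next proof we move the roots of $\Delta_O$ and keep the other roots of $\Delta$ fixed, as one does in an isomonodromic deformation.

\begin{proposition}
\label{prop:key}
Let $p\ge0$.
If $k(m)>0$ and $\nu_O\ne0$ in $\BBF$, then $k(m-1_O)=\ell_O$.
\end{proposition}

\begin{proof}
The operators $\nabla_\delta$ with $\delta\in\bigoplus_iL\,\partial_{t_i}$ do not raise weights.
Indeed, $\partial_{t_i}$ does not raise $\deg_t$, and $\wt\nabla_{\partial_{t_i}}\eps_j<\wt\eps_j$ by~\eqref{eq:wtdeg}.

Choose $\theta\in N(m)_{\le g}$ with $\lambda^O_m(\theta)\ne0$.
By Lemma~\ref{lem:connection}, there is such a $\delta$ for which $\delta(\Delta)$ has any prescribed value in $L_O$ and vanishes in $L_{O'}$ for all $O'\ne O$.
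Then $\nabla_\delta\theta\in N(m-1_O)_{\le g}$ by~\eqref{eq:exact} and~\eqref{eq:leading}.
Since $m_O+a_O/e_O\neq0$ in $\BBF$, formula~\eqref{eq:leading} also shows that these elements map onto $L_O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(R3) Put $k_i=k(m^-+i1_O)$ for $0\le i<p$.
For $0<i<p$, Proposition~\ref{prop:key} says that $k_i>0$ implies $k_{i-1}=\ell_O$.
The sequence of the $k_i$ thus consists of some copies of $\ell_O$, then at most one smaller positive term, and then zeros.
Hence
\[
  f_m(g)=\max\big\{f_{m^+}(g),\ f_{m^-}(g)-r\ell_O\big\}\qquad\text{for all }g .
\]
This is a restatement of (R3).

(R2) Raising coordinates to the $p$-th power gives a map $\theta\mapsto\theta^{[p]}$ from invariant rational maps $V\to U_p$ to invariant rational maps $V\to U$.
It preserves linear independence, and it multiplies the orders of both components along each $H$ by $p$.
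Applying~\eqref{eq:wtdeg} to the images of the basis $\eps$ for $U_p$, we get $\wt\theta^{[p]}\le p\wt\theta$.
A basis as in Lemma~\ref{lem:virtual} for $(U_p,\nu/p)$ is thus sent to $\ell$ independent elements of $N(m)$ with total weight at most $|\nu|$.
Now (R2) follows from that lemma.

(R1) Let $J=\prod\alpha_H^{e_H-a_H}$, the product being over all $H$ with $m(H)=-1$.
The congruences for the orders of invariant maps show that $M(m)=(J^{-1}S\otimes U)^W$.
This is a direct summand of a free $R$-module, and its Hilbert series does not depend on $p$.
So it is free with exponents independent of $p$, and we may assume that $p=0$.
Then $\nu_O\ne0$ for every $m$, because $0<a_O<e_O$.

An element of $\bigcap_nN(m+n1_O)$ takes values in $\bigcap_{H\in O}U^{W_H}$, which is zero by irreducibility.
So if $f_{m+1_O}(g)>0$, then $k(m+n1_O)>0$ for some $n\ge1$, and Proposition~\ref{prop:key} gives $k(m)=\ell_O$.
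In other words, $C(m+1_O)$ always arises from $C(m)$ by deleting the $\ell_O$ smallest elements.
Starting from $C(-1)$, which is given by Lemma~\ref{lem:start}, we obtain (R1).

To see that the computation ends, put $\|\nu\|=\max_H|\nu(H)|/e_H$.
Applying (R3) to each orbit where it is needed, and then (R2), reduces $\nu$ to multiplicities $\nu'$ with $\|\nu'\|-1\le(\|\nu\|-1)/p$.
The numbers $|\nu(H)|/e_H$ have bounded denominators and are never integers.
After finitely many rounds we thus have $\|\nu\|<1$, which is the case (R1).

The assertions on freeness follow from Lemma~\ref{lem:descent} and Theorem~\ref{thm:criterion}.
\end{proof}

\subsection{Construction of the flat systems}
\label{sec:flat}

In this subsection $m$ is constant.
Lemma~\ref{lem:start} gives $\rho_{U^*}(i)=\rho_U(-1-i)$, and so
\begin{equation}
\label{eq:taudual}
  \tau_{U^*}(-1-m)=\tau_U(m).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:digits}]
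We suppress $q$ from $\beta_j$ and $\gamma_O$.
By~\eqref{eq:twist}, the integers $(h\beta_j+b_j)/q$ are the $b_j(U_q)$ in some order, and $(e_O\gamma_O+a_O)/q=a_O(U_q)$.
Applying~\eqref{eq:sumb} to $U$ and to $U_q$, we get
\[
  \sum_j\beta_j=\sum_O\ell_O\gamma_O .
\]
Hence $\psi_q(r)=0$ if $r$ is a lower bound or an upper bound for all the $\beta_j$ and $\gamma_O$.
Now $v_p(i+b_j/h)$ is the number of $q$ with $i\equiv\beta_j$ modulo $q$, and likewise for $i+a_O/e_O$.
For $m\ge0$ we obtain
\[
  v_p(\tau(m))=\sum_q\sum_{n\ge0}\psi_q(m-nq)=\sum_q\psi_q(m\bmod q).
\]
Passing to $U^*$ replaces $\beta_j$ by $q-1-\beta_j$ and $\gamma_O$ by $q-1-\gamma_O$, and hence $\psi_q(r)$ by $\psi_q(q-1-r)$.
So the case $m<0$ follows from~\eqref{eq:taudual}.

If $\omega$ is constant, then so is $a$, and each $\gamma_O$ is the mean of the $\beta_j$.
By convexity $\psi_q(r)\ge0$, with strict inequality exactly when $\min\beta_j<r<\max\beta_j$.

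Finally, let $p>h$ and $m=-1-p^i$.
For $q\le p^i$, the residue of $m$ is $q-1$.
For $q>p^i$, it is $q-1-p^i$.
We have $e_O\le h$, because $|O|\ge\ell$ by irreducibility.
So in the second case all $\beta_j$ and $\gamma_O$ are less than $q-q/h<q-p^i$.
In both cases $\psi_q$ vanishes at the residue of $m$.
\end{proof}

A flat system of level $m$ is independent and has degrees $mh+b_j$.
By Saito's criterion, (c) therefore implies (b), (1) and (2) in Theorem~\ref{thm:hodge}.
In that situation $N(m)$ has no non-zero element of the form $O(t^m)$.
So $\xi_j^{(m)}$ is the only element of $N(m)$ of the form $t^{m+1}\eps_j+O(t^m)$.

\begin{lemma}
\label{lem:flat}
\begin{enumerate}[(i)]
\item For a suitable basis $\eps^*$ of $M_{U^*}(-1)$, taking dual bases exchanges flat systems of level $m$ for $U$ with flat systems of level $-1-m$ for $U^*$.
\item There is $B\in T^{\ell\times\ell}$ with $\det(B+m\one)=\prod_j(m+b_j/h)$ such that~\eqref{eq:shift} holds whenever both flat systems exist.
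\item If $p=0$, then flat systems of all levels exist.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $\eps^*$ dual to the basis $\eta$ of Lemma~\ref{lem:start}, disregarding the order of the degrees.
The matrix of the pairing between $\eps$ and $\eps^*$ is $(t\one+G)^{-1}$.
Its expansion starts with $t^{-1}\one$, and the claim follows.

(ii) Since $\nabla_D\eps_j$ has degree $b_j-2h<-h$, it is $O(t^{-1})$.
Define $B$ by
\[
  \nabla_D\,\eps=t^{-1}(B-\one)\,\eps+O(t^{-2}).
\]
The entry $B_{ij}\in T$ is homogeneous of degree $b_i-b_j$, so $\det(B+m\one)$ is a scalar.
Setting $t_1=\dots=t_{\ell-1}=0$ in the expansion of Euler's identity $\sum_id_it_i\nabla_{\partial_{t_i}}\eps_j=(b_j-h)\eps_j$ shows that $B$ specializes to $\diag(b_j/h)$.
This gives the determinant.
For a flat system we have
\begin{equation}
\label{eq:derivative}
  \nabla_D\,\Xi^{(m)}=(B+m\one)\,t^m\eps+O(t^{m-1}).
\end{equation}
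The two sides of~\eqref{eq:shift} thus differ by elements of $N(m-1)$ of the form $O(t^{m-1})$, and these vanish.

(iii) Now $B+m\one$ is invertible over $T$.
By~\eqref{eq:derivative} and Lemma~\ref{lem:connection}, $(B+m\one)^{-1}\nabla_D\,\Xi^{(m)}$ is a flat system of level $m-1$.
Starting from $\Xi^{(-1)}=\eps$, we reach all negative levels, for $U$ and for $U^*$.
Part (i) supplies the others.
\end{proof}

It remains to decide when these systems can be reduced modulo $p$.
We show that the obstruction is a determinant with valuation $v_p(\tau(m))$.
For three lines, a determinant evaluated by MacMahon's formula plays a similar role in~\cite{LZ}.

\begin{proposition}
\label{prop:det}
Let $p>0$ and $m\ge0$.
Then $m$ is admissible if and only if $N(m)$ has no non-zero element of the form $O(t^m)$.
In that case, the flat system of level $m$ in characteristic zero is defined over $\CO$ and reduces to a flat system over $\BBF$.
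\end{proposition}

\begin{proof}
Let $A$ be the localization of $\CO[t_1,\dots,t_{\ell-1}]$ at $(p)$.
It is a discrete valuation ring with residue field $L$.
We mark objects in characteristic zero by a tilde.
For $\tilde\eps$ and $\tilde\theta^0$ we use homogeneous lifts of $\eps$ and $\theta^0$ to $\CO$.
These exist because $M(-1)$ and $M(0)$ have the form $(J^{-1}S\otimes U)^W$, as in the proof of (R1).
For $n\ge-1$ put
\[
  N_A(n)=\tilde N(n)\cap\bigoplus_jA[t]\,\tilde\eps_j .
\]
The $A$-module $N_A(-1)/N_A(n)$ is torsion-free.
It is finitely generated, since it is killed by the monic polynomial $\Delta^{n+1}$.
By~\eqref{eq:exact} it is free of rank $(n+1)\ell$.
The reduction of $N_A(n)$ is contained in $N(n)$ and has the same codimension in $N(-1)$.
So it equals $N(n)$.

The ring $A[t]/(\Delta)$ is the product of the discrete valuation rings $A[t]/(\Delta_O)$, each with uniformizer $p$.
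For $\theta\in N_A(n)$, the function $\tilde\lambda_n^O(\theta)$ is a quotient of polynomials on $H$ over $\CO$ whose denominator is non-zero modulo $p$.
It therefore lies in $A[t]/(\Delta_O)$, and $\tilde\lambda^O_n$ reduces to $\lambda_n^O$.
By~\eqref{eq:exact} and Nakayama's lemma, the maps $\tilde\lambda_n^O$ combine to an isomorphism
\[
  \tilde\lambda_n:N_A(n)/N_A(n+1)\longrightarrow A[t]/(\Delta).
\]

Consider the natural map between free $A$-modules of equal rank
\[
  \phi:\bigoplus_{0\le i\le m}\ \bigoplus_jA\,t^i\tilde\eps_j\longrightarrow N_A(-1)/N_A(m).
\]
The kernel of its reduction consists of the elements of $N(m)$ of the form $O(t^m)$.
For the first assertion it thus suffices to show that $v_p(\det\phi)=v_p(\tau(m))$.

Over the quotient field of $A$, the systems $\tilde\Xi^{(-1)},\dots,\tilde\Xi^{(m-1)}$ form a basis of the source of $\phi$, which is unitriangular with respect to the monomials.
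Hence $v_p(\det\phi)=\sum_{n=-1}^{m-1}\mu_n$, where $\mu_n$ is the valuation of the determinant of $\tilde\lambda_n(\tilde\Xi^{(n)})$ with respect to an $A$-basis of $A[t]/(\Delta)$.
We have $\mu_{-1}=0$, because $\eps$ is an $L$-basis of $N(-1)/N(0)$ by Lemma~\ref{lem:start}.
By~\eqref{eq:leading} and Lemma~\ref{lem:flat},
\[
  (\tilde B+n\one)\,\tilde\lambda^O_{n-1}\big(\tilde\Xi^{(n-1)}\big)=(n+a_O/e_O)\,D(\Delta)\,\tilde\lambda^O_n\big(\tilde\Xi^{(n)}\big)
  \qquad\text{for every }O.
\]
Modulo $p$, the $\Delta_O$ are distinct irreducible polynomials whose degrees $\ell_O$ are prime to $p$.
So $\Delta$ is separable modulo $p$, and $D(\Delta)$ is a unit of $A[t]/(\Delta)$.
Taking determinants gives $\mu_n=\mu_{n-1}+v_p(\rho(n))$.
Therefore
\[
  v_p(\det\phi)=\sum_{i=0}^{m-1}(m-i)\,v_p(\rho(i))=v_p(\tau(m)).
\]

If $m$ is admissible, then $\phi$ is bijective.
So $N_A(m)$ contains an element $t^{m+1}\tilde\eps_j+O(t^m)$, and by uniqueness this is $\tilde\xi_j^{(m)}$.
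Its coefficients are polynomials that lie in $A[t]$, so they lie in $\CO[t_1,\dots,t_\ell]$.
The reductions belong to $M(-1)\cap N(m)=M(m)$ and form a flat system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hodge}]
We have seen that (c) implies (b), (1), (2) and uniqueness.
For $p=0$, Lemma~\ref{lem:flat}(iii) gives (c).
For $p>0$ and $m\ge0$, Proposition~\ref{prop:det} shows that (b) implies (a), that (a) implies (c), and that the flat system is obtained by reduction.
The case $m<0$ follows by duality, using~\eqref{eq:taudual} and Lemma~\ref{lem:flat}(i).
Here taking dual bases commutes with reduction, because the determinant of a flat system with respect to $\eps$ is a power of $\Delta$.
Formula~\eqref{eq:shift} is Lemma~\ref{lem:flat}(ii).

(3) Let $n$ be the next admissible integer after $m$.
The matrix over $R$ that expresses $\Xi^{(n)}$ through $\Xi^{(m)}$ is $t^{n-m}\one$ plus terms of lower degree in $t$.
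Division with remainder gives
\[
  M(m)=M(n)\oplus\bigoplus_{0\le i<n-m}\ \bigoplus_jT\,t^i\xi_j^{(m)}.
\]
We iterate this.
If there is a last admissible integer, we finish by (2).
Otherwise every degree is eventually exhausted, because for admissible $n$ the module $M(n)$ vanishes in degrees up to $nh$.

(4) If $p=0$ or $p>h$, then the admissible integers are unbounded below, by Proposition~\ref{prop:digits} in the second case.
So the claim follows from (3).
For any $p>0$ and any power $q$ of $p$, the $q$-th powers of the basis $\eps$ for $U_q$ are a basis for the multiplicity $q\,(a(U_q)-\omega)\le -q$, by Saito's criterion.
Thus $\FD_U(\CA,-\infty)^W$ is the union of an increasing chain of graded free $R$-modules.
Each successive quotient is killed by a power of $\Delta$, so it is finite over $T$.
It has depth at least $\ell-1$, so it is free over $T$.
\end{proof}

\subsection{Real groups and primitive groups}
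\label{sec:closed}

Let $p>0$.
In this subsection $q$ and $q'$ range over all powers of $p$, including $1$.
We first solve the recursion in rank two.
Put $\gap(U,\nu)=c_2-c_1$ and $\dist(\nu,\nu')=\sum_H|\nu(H)-\nu'(H)|$.
In type $A_2$, the following lemma is a case of Han's theorem~\cite{Han}.

\begin{lemma}
\label{lem:ranktwo}
Let $\ell=2$.
For all $q$ and all invariant $\nu'\equiv a(U_q)$ modulo $\omega$, we have
\[
  \gap(U,\nu)\ge q\gap(U_q,\nu')-\dist(\nu,q\nu').
\]
Equality holds for some $q$ and $\nu'$ with $\gap(U_q,\nu')\le h$.
\end{lemma}

\begin{proof}
Changing $\nu$ on one orbit moves $c_1$ and $c_2$ in the same direction, by a total amount equal to the distance.
Together with (R2) this gives the inequality.

For the second claim we use induction along the recursion of Theorem~\ref{thm:main}.
If $c_2-c_1\le h$, which includes the case (R1), take $q=1$ and $\nu'=\nu$.
The step (R2) is clear.
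In the situation of (R3), with $c_2-c_1>h$, we claim that $c_1(m)=c_1(m^+)$ or $c_2(m)=c_2(m^-)$.
Otherwise $c_1(m)\in C(m)\setminus C(m^+)$ and $c_2(m)-h\in C(m^-)\setminus C(m)$.
Then (R3) gives $c_2(m)-h\le c_1(m)$, a contradiction.
So $\gap(U,\nu)=\gap(U,\nu^\pm)-\dist(\nu,\nu^\pm)$ for one choice of sign, where $\nu^\pm=m^\pm\omega+a$.
The induction hypothesis and the triangle inequality complete the proof.
\end{proof}

Now let $\nu$ and $\omega=e$ be constant.
Let $u_q$ be the distance from the integer $\nu$ to the nearest multiple of $q$ that is congruent to $\nu$ modulo $e$.
In the types $A_2$, $B_2$, $I_2(5)$ and $G_4$, Lemma~\ref{lem:ranktwo} and~\eqref{eq:nonclassical} give
\begin{equation}
\label{eq:gap}
  \gap(U,\nu)=\max_q\Big(q\,\big(b_2(U_q)-b_1(U_q)\big)-|\CA|\,u_q\Big).
\end{equation}
Among these types only $B_2$ has two orbits.
There a gap that is at most $h=4$ equals $2$, while $\dist(\nu,q\nu')\ge4q$ for non-constant $\nu'$.
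So equality in the lemma forces $\nu'$ to be constant.

\begin{proposition}
\label{prop:rankthree}
Let $W$ be of type $A_3$, $G_{25}$, $B_3$ or $H_3$, and let $\nu$ be constant and prime to $p$.
If $\FD_U(\CA,\nu)$ is free, then the exponents for every irreducible $W_Z$ are classical.
\end{proposition}

\begin{proof}
The table lists the degrees $b_j$ of the conjugates of $V$ and the flats $Z$, see~\cite[App.~C]{OT}.
Each irreducible $W_Z$ is followed by its own degrees $b_j$, with the alternatives in matching order.
\[
\begin{array}{c|c|c|l|c}
W&|\CA|&(b_1,b_2,b_3)&\text{irreducible }W_Z&\text{reducible}\\\hline
A_3&6&(1,2,3)&4\,A_2\ (1,2)&3\\
G_{25}&12&(1,4,7),\,(5,8,11)&9\,G_4\ (1,3),(3,5)&12\\
B_3&9&(1,3,5)&3\,B_2\ (1,3);\ \ 4\,A_2\ (1,2)&6\\
H_3&15&(1,5,9),\,(3,5,7)&6\,I_2(5)\ (1,4),(2,3);\ \ 10\,A_2\ (1,2)&15
\end{array}
\]
Let $\bar c=|\CA|\nu/3$ be the mean of the $c_j$, and let $y\ge z$ be the two numbers $\bar c-c_1$ and $c_3-\bar c$.
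Then $y\le2z$, and $\sum(c_j-\bar c)^2=2(y^2-yz+z^2)$ equals
\[
  F(y,z)=\tfrac32y^2+\tfrac12\big((2z-y)_+\big)^2 .
\]
The function $F$ is non-decreasing in $z$.
It is non-decreasing in $y$ where $y\ge0$ and $z\le2y$.
In all four types, the squares of the numbers of hyperplanes through the flats $Z$ add up to $\frac43|\CA|^2$.
So~\eqref{eq:identity} becomes
\begin{equation}
\label{eq:variance}
  F(y,z)=\tfrac12\sum_Z\big(c_2^Z-c_1^Z\big)^2 .
\end{equation}

Put $s_q=\frac12\big(b_3(U_q)-b_1(U_q)\big)$.
For a constant multiplicity divisible by $q$, both $\bar c-c_1$ and $c_3-\bar c$ are at least $qs_q$, by (R2) and~\eqref{eq:nonclassical}.
On passing from the nearest such multiplicity to $\nu$, all $c_j$ move in the same direction, by a total of $|\CA|u_q$.
Hence for every $q$,
\begin{equation}
\label{eq:bounds}
  y\ge qs_q-\tfrac13|\CA|\,u_q,\qquad z\ge qs_q-\tfrac23|\CA|\,u_q .
\end{equation}
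Let $q$ attain the maximum in~\eqref{eq:gap} for the first type of $W_Z$ in the table.
Let $q'$ attain it for the second type, if there is one.
Write $u=u_q$ and $u'=u_{q'}$.
If $u=0$, then $q=1$ because $p\nmid\nu$, and the exponents for the first type are classical.

\smallskip

\emph{Types $A_3$ and $G_{25}$.}
Put $X=q-3u$ and $X=3q-6u$, respectively.
Then~\eqref{eq:variance} reads $\frac12(y+z)^2+\frac32(y-z)^2=2X^2$, while~\eqref{eq:bounds} gives $y+z\ge2X>0$ and $y\ge X+u$.
So $y=z=X$ and $u=0$.

\smallskip

\emph{Type $B_3$.}
The gaps are $X=2q-4u$ and $Y=q'-3u'$, and~\eqref{eq:variance} reads $F(y,z)=\frac32X^2+2Y^2$.
Maximality in~\eqref{eq:gap} gives $X\ge2Y\ge X-2u$.
By~\eqref{eq:bounds} we have $z\ge2Y$, and $y=X+x$ with $x\ge u$.
Thus $2z-y\ge2Y-3x$, and
\[
  \tfrac12(2z-y)^2\ge2Y(2z-y)-2Y^2\ge2Y^2-6xY .
\]
It follows that $F(y,z)\ge\frac32X^2+2Y^2+3x(X-2Y)+\frac32x^2$.
Hence $x=u=0$, and so $X=2$ and $Y=1$.

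\smallskip

\emph{Type $H_3$.}
Here $p\ge7$.
The gaps are $X=\kappa q-5u>0$ with $\kappa\in\{1,3\}$, and $Y=q'-3u'>0$.
We have $Y\ge q-3u$, and~\eqref{eq:variance} reads $F(y,z)=3X^2+5Y^2$.
By~\eqref{eq:bounds},
\[
  y\ge y_0:=X+q,\qquad z\ge z_0:=X+q-5u,\qquad y\ge\tfrac13(5Y+q')\ge2Y .
\]
For both values of $\kappa$, expanding gives $2(y_0^2-y_0z_0+z_0^2)=3X^2+5(q-3u)^2+30u^2$.
If $3u\le q$, then $y_0-2z_0=15u-(\kappa+1)q\le5u$, where for $\kappa=1$ we use $X>0$.
Therefore
\begin{equation}
\label{eq:H3}
  F(y_0,z_0)\ge3X^2+5(q-3u)^2+17u^2\qquad\text{if }3u\le q .
\end{equation}
If $Y=q-3u$, then~\eqref{eq:H3} forces $u=0$.
So $q=Y=1$, and we are done.

Assume instead that $Y>q-3u$, so that $q'\neq q$.
We show that $F(y,z)>3X^2+5Y^2$, which is a contradiction.
If $q'<q$, then $Y\le q/7$, so $u\ge2q/7$ and $X\le2q$.
In this case $F(y,z)\ge\frac32(X+q)^2\ge3X^2+\frac32q^2$, which suffices.

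Let $q'>q$, so that $y\ge y_1(Y):=\frac13(5Y+7q)$.
Recall that $3X^2\le27q^2$.
If $Y\ge6q$, then $F(y,z)\ge6Y^2\ge5Y^2+36q^2$.
If $Y<6q$, then
\[
  F(y,z)-5Y^2\ge\tfrac32y_1(Y)^2-5Y^2=\tfrac16(49q^2+70qY-5Y^2).
\]
The right hand side is at least $\frac{49}6q^2$, and it is at least $\frac{169}6q^2$ if $Y\ge2q$.
This leaves the case $Y<2q$ and $X>\frac43q$, in which $\kappa=3$ and $3u<q$.
As $z_0\le4q$, the function $\Phi(x)=F(y_1(x),z_0)-5x^2$ satisfies
\[
  \Phi'(x)\ge\tfrac53\big(4y_1(x)-8q\big)-10x=\tfrac{10}9x+\tfrac{20}9q>0\qquad\text{for }0\le x\le2q .
\]
Since $y_1(q-3u)=y_0$, we conclude from~\eqref{eq:H3} that
\[
  F(y,z)-5Y^2\ge\Phi(Y)>\Phi(q-3u)\ge3X^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Put $\nu'=m'e+a(U)$, which is prime to $p$.
By (R2), both sides of~\eqref{eq:identity} for $(V,q\nu')$ are $q^2$ times those for $(U,\nu')$.
So $\FD(\CA,me+1)$ is free if and only if $\FD_U(\CA,\nu')$ is, and then their exponents differ by the factor $q$.
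By Theorem~\ref{thm:hodge}, it remains to show that if $\FD_U(\CA,\nu')$ is free, then its exponents are classical.

The non-real groups in question are $G_{25}$, $G_{29}$, $G_{32}$, $G_{33}$ and $G_{34}$.
In these groups, and in the real groups of rank at least three, every irreducible parabolic subgroup of rank two lies in a parabolic subgroup of type $A_3$, $G_{25}$, $B_3$ or $H_3$.
This is read off from the Coxeter diagrams and from~\cite[App.~C]{OT}.
Freeness passes to parabolic subgroups.
By Proposition~\ref{prop:rankthree}, all $c_i^Z$ therefore have the same values as in characteristic zero.
In characteristic zero, \eqref{eq:identity} holds with $c_j=m'h+b_j$, by Theorems~\ref{thm:criterion} and~\ref{thm:hodge}.
Comparing the two identities, we get $\sum c_j^2=\sum(m'h+b_j)^2$ in characteristic $p$.
By~\eqref{eq:nonclassical}, the exponents are classical.
\end{proof}

\end{document}
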